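\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\ZZ}{{\mathbb Z}_2\times{\mathbb Z}_2}
\newcommand{\br}[2]{[\![#1,#2]\!]}
\newcommand{\G}{{\cal G}}
\newcommand{\T}{{\cal T}}
\newcommand{\Sp}{{\cal S}}
\newcommand{\F}{{\mathbb F}}

\begin{document}

\title{A Short Proof of the $\ZZ$-graded Lie Symmetry\\ of the Free L\'evy-Leblond Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The free L\'evy-Leblond operator $\Omega$ is a matrix differential operator whose square is the heat or the Schr\"odinger operator. Aizawa, Kuznetsova, Tanaka and Toppan showed, by computing brackets in low dimensions, that it admits a finite-dimensional $\ZZ$-graded Lie superalgebra of symmetry operators of order at most two.

We give a short proof, valid in every space dimension $d$ and for every representation of the gamma matrices. After a change of generators the algebra splits into two ideals. One consists of linear and quadratic expressions in $2d$ Heisenberg and $d$ Clifford generators. The other is an $osp(1|2)$ written in terms of $\Omega$ and the time coordinate alone. Each ideal closes because of a single identity.
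\end{abstract}

\section{Introduction}

In this paper we give a short proof of the main result of Aizawa, Kuznetsova, Tanaka and Toppan \cite{aktt}: the free L\'evy-Leblond equations \cite{ll} have first- and second-order symmetry operators which span a finite-dimensional $\ZZ$-graded Lie superalgebra, in the sense of \cite{rw,sch}.

The result was established in \cite{aktt} for $d=1$ and $d=2$ space dimensions, and in \cite{aktt2} for $d=3$. In each case the operators are listed, and the symmetry conditions, the closure and the Jacobi identities are verified by direct computation. The algebras have dimensions $13$, $30$ and $56$. The extension to arbitrary $d$ was announced in \cite{aktt}; we know of no published proof of it.

The most economical route known to us is due to Aizawa and Segar \cite{as} and to Aizawa, Isaac and Segar \cite{ais}. They realize the graded algebra, for $d=1$, inside the enveloping algebra of the super Schr\"odinger algebra and compute its brackets sector by sector. To apply this to the L\'evy-Leblond equation one must first show that the given operators are symmetries and obey all the super Schr\"odinger relations. Other color superalgebras, attached to the time-independent equation, were found by Ryan \cite{ryan}.

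Our proof needs neither the super Schr\"odinger algebra nor a table of brackets. Let $\Omega$ be the L\'evy-Leblond operator and $\lambda$ its mass parameter. We replace the two supercharges by $R$ and $tR$, where
\[
R=\tfrac{2}{\lambda}\,[\Omega,t]\,\Omega^2-\Omega .
\]
The translations, the boosts and their Clifford partners commute with $t$ and (anti)commute with $\Omega$. They therefore (anti)commute with $R$ and $tR$, with nothing to compute. The problem falls into two independent halves, and each is settled by one triple bracket.

Several ingredients are known. Decoupling $sl(2)$ from the Heisenberg part of the Schr\"odinger algebra by subtracting quadratic terms is a standard device, see \cite{fks}. The bilinears which we subtract are the supercharges of the free spinning particle \cite{ggt}, and they occur in the boson-fermion realization of \cite{ais}. The pair $R,tR$ is modeled on the pair $\Omega,t\Omega$, which was shown in \cite{aktt} to generate $osp(1|2)$. Closing an algebra from triple brackets goes back to Jacobson \cite{jac}. The triple brackets of commuting bosons and fermions are of the relative para-Bose type, whose $\ZZ$-graded meaning is explained in \cite{yj,tol,svdj}; for a single Clifford generator see also \cite{rw,aiz}. What we add is the expression of the decoupled supercharge through $\Omega$ and $t$, and the proof built on it. No result of these papers is assumed.

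The paper is organized as follows. Section {\bf 2} introduces the equations, and Section {\bf 3} lists the operators and states the theorem. In Section {\bf 4} we construct the two decoupled families of symmetries. In Section {\bf 5} we close them into a graded algebra and identify it with the one in the theorem. The Conclusions record some consequences. Appendix {\bf A} proves the elementary rules for color brackets. Appendix {\bf B}, which is not needed for the theorem, recovers the super Schr\"odinger symmetry.

\section{On the free L\'evy-Leblond operators in $1+d$ dimensions}

Let $\F$ be ${\mathbb R}$ or ${\mathbb C}$, let $d\geq 1$ and let $\lambda\in\F$ be nonzero. Take any square matrices $\gamma_\pm,\gamma_1,\ldots,\gamma_d$ over $\F$ with
\begin{equation}\label{gam}
\gamma_\pm^2=0,\qquad \{\gamma_+,\gamma_-\}=1,\qquad \{\gamma_\pm,\gamma_i\}=0,\qquad \{\gamma_i,\gamma_j\}=2\delta_{ij}.
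\end{equation}
We write $\partial_i=\partial/\partial x_i$, sum over repeated indices and omit identity matrices. The free L\'evy-Leblond equation is $\Omega\Psi=0$, where
\begin{equation}\label{om}
\Omega=\gamma_+\partial_t+\lambda\gamma_-+\gamma_i\partial_i,\qquad\quad \Omega^2=\lambda\partial_t+\partial_i\partial_i .
\end{equation}
Real $\lambda$ gives the heat equation and imaginary $\lambda$ the Schr\"odinger equation. In \cite{aktt} the imaginary unit is a real matrix of square $-1$ commuting with the gamma matrices, which amounts to taking $\F={\mathbb C}$.

From (\ref{gam}) and (\ref{om}) we read off
\begin{equation}\label{rules}
[\Omega,t]=\gamma_+,\qquad [\Omega,x_i]=\gamma_i,\qquad \{\Omega,\gamma_+\}=\lambda,\qquad \{\Omega,\gamma_i\}=2\partial_i .
\end{equation}

\section{On symmetry operators and their grading}

As in \cite{aktt}, a differential operator $Z$ is a {\em symmetry operator} if
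\begin{equation}\label{sym}
[\Omega,Z]=\Phi_Z\,\Omega\qquad\mbox{or}\qquad\{\Omega,Z\}=\Phi_Z\,\Omega ,
\end{equation}
where $\Phi_Z$ is a matrix-valued function of the coordinates. Since $\Phi_Z$ may not contain derivatives, this is stronger than asking that $Z$ preserve the solutions.

With the abbreviations
\[
E=x_i\partial_i+\tfrac d2,\qquad N=\gamma_+\gamma_-,\qquad Y=\gamma_+E-\tfrac\lambda2\gamma_ix_i ,
\]
the operators of \cite{aktt}, written for arbitrary $d$, are
\begin{equation}\label{ops}
\begin{aligned}
P_{+i}&=\partial_i, &\qquad P_{-i}&=t\partial_i-\tfrac\lambda2x_i+\tfrac12\gamma_+\gamma_i,\\
X_i&=\gamma_+\partial_i-\tfrac\lambda2\gamma_i, & J_{ij}&=x_i\partial_j-x_j\partial_i+\tfrac14[\gamma_i,\gamma_j],\\
Q_+&=\gamma_+\partial_t-\lambda\gamma_-, & Q_-&=tQ_++Y,\\
H&=\partial_t, & D&=-t\partial_t-\tfrac12(E+N),\\
&& K&=-t^2\partial_t-t(E+N)+\tfrac\lambda4x_ix_i-\tfrac12\gamma_+\gamma_ix_i .
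\end{aligned}
\end{equation}
Let $P_A,P_B$ range over the $2d$ operators $P_{\pm i}$, and let $\langle\ldots\rangle$ denote the span over $\F$. The four sectors are
\begin{equation}\label{sectors}
\begin{aligned}
\G_{00}&=\langle H,\,D,\,K,\,J_{ij},\,\{P_A,P_B\},\,[X_i,X_j]\rangle, &\qquad \G_{01}&=\langle P_A\rangle,\\
\G_{10}&=\langle Q_\pm,\,\{P_A,X_j\}\rangle, & \G_{11}&=\langle X_i\rangle .
\end{aligned}
\end{equation}
The bracket of operators $a,b$ of degrees $\alpha,\beta\in\ZZ$ is
\begin{equation}\label{bracket}
\br ab=ab-\varepsilon(a,b)\,ba,\qquad\quad \varepsilon(a,b)=(-1)^{\alpha_1\beta_1+\alpha_2\beta_2}.
\end{equation}

\medskip\noindent
{\bf Theorem.} {\em The sum $\G$ of the four sectors is a $\ZZ$-graded Lie superalgebra of symmetry operators of $\Omega$. More precisely:

i) $\br{\G_\alpha}{\G_\beta}\subset\G_{\alpha+\beta}$, and the graded Jacobi identities hold;

ii) every element of a sector has order at most two and satisfies (\ref{sym}), with the commutator for $\G_{00},\G_{01}$ and the anticommutator for $\G_{10},\G_{11}$;

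iii) the sum is direct, and $\dim\G=5+\frac12d(9d+7)$.}

\medskip
For $d=1$ our $\gamma_1$ is called $\gamma_3$ in \cite{aktt}, where also $N=\frac12(1+\gamma_1)$ and $\gamma_+\gamma_1=-\gamma_+$. With these substitutions (\ref{sectors}) gives the $13$ generators of that paper, up to a factor $\sqrt\lambda$ in the normalization of $Q_\pm$ and $X_1$. For $d=2$ it gives the algebra of Appendix B of \cite{aktt}, with $J=J_{12}$ and $\widetilde X=\frac1\lambda[X_1,X_2]$.

\section{Two decoupled families of symmetries}

The first family consists of the $P_A$ and the $X_i$. Clearly $[\Omega,P_{+i}]=0$, and (\ref{rules}) gives
\begin{equation}\label{omV}
\{\Omega,X_i\}=\lambda\partial_i-\lambda\partial_i=0,\qquad
[\Omega,P_{-i}]=X_i+\tfrac12(\lambda\gamma_i-2\gamma_+\partial_i)=0 .
\end{equation}
These operators obey Heisenberg and Clifford relations:
\begin{equation}\label{hc}
\begin{gathered}
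{}[P_{+i},P_{-j}]=-\tfrac\lambda2\delta_{ij},\qquad [P_{+i},P_{+j}]=[P_{-i},P_{-j}]=0,\\
\{X_i,X_j\}=\tfrac{\lambda^2}2\delta_{ij},\qquad [P_A,X_j]=0 .
\end{gathered}
\end{equation}
Indeed, all terms with two factors $\gamma_+$ vanish, and the only relation in which derivatives cancel against matrices is
\[
[P_{-i},X_j]=-\tfrac\lambda2\gamma_+[x_i,\partial_j]-\tfrac\lambda4\gamma_+\{\gamma_i,\gamma_j\}=0 .
\]

The second family consists of the operators $fR$, where
\begin{equation}\label{R}
R=\tfrac2\lambda\gamma_+\Omega^2-\Omega
\end{equation}
and $f$ (like $g$ below) is a polynomial in $t$ of degree at most one. Since $\gamma_+=[\Omega,t]$, the operator $fR$ is a linear combination of words in $t$ and $\Omega$, each with an odd number of letters $\Omega$. The $P_A$ and $X_i$ commute with $t$, so (\ref{omV}) implies
\begin{equation}\label{dec}
[fR,P_A]=0,\qquad\quad\{fR,X_i\}=0 .
\end{equation}

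The operator $\Omega^2$ commutes with $\Omega$ and $\gamma_+$, and $[\Omega^2,t]=\lambda$. Together with (\ref{rules}) and $\gamma_+^2=0$ this gives
\begin{equation}\label{Rrules}
[R,t]=\gamma_+,\quad\ \{R,\gamma_+\}=-\lambda,\quad\ \gamma_+R=-\gamma_+\Omega,\quad\ \{\Omega,R\}=0,\quad\ R^2=-\Omega^2 .
\end{equation}
Consequently
\begin{equation}\label{prod}
(fR)(gR)=fgR^2+fg'\gamma_+R=-fg\,\Omega^2-fg'\gamma_+\Omega ,
\end{equation}
which is again of order at most two. In particular $[fR,gR]=\omega\,\gamma_+R$, where the Wronskian $\omega=fg'-f'g$ is a constant. As $\gamma_+R$ commutes with $t$, we obtain the first triple bracket:
\begin{equation}\label{tripleU}
[(fR)^2,gR]=\{fR,[fR,gR]\}=\omega f\{R,\gamma_+\}R=-\lambda\omega\,fR .
\end{equation}
Finally, $fR$ and its square are symmetry operators, since (\ref{Rrules}) and (\ref{prod}) give
\begin{equation}\label{omU}
\begin{aligned}
\{\Omega,fR\}&=f'\gamma_+R=-f'\gamma_+\,\Omega,\\
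[\Omega,(fR)^2]&=-ff'\,(2\gamma_+\Omega+[\Omega,\gamma_+])\,\Omega=-\lambda ff'\,\Omega .
\end{aligned}
\end{equation}

\section{The graded Lie superalgebra generated by the two families}

Give $P_A$, $X_i$ and $fR$ the degrees $01$, $11$ and $10$, and set
\[
V=\langle P_A,X_i\rangle,\qquad U=\langle R,tR\rangle,\qquad \Sp=V+\br VV,\qquad \T=U+\br UU .
\]
We prove {\em i)--iii)} for $\T+\Sp$ and then show that its sectors are those of $\G$.

\medskip\noindent
{\em Closure.} For homogeneous $u,v\in V$ the relations (\ref{hc}) say that
\[
B(u,v)=uv+\varepsilon(u,v)\,vu
\]
is a scalar, which vanishes unless $u$ and $v$ have the same degree. Thus $\br uv=2uv-B(u,v)$. The scalar term occurs only in degree $00$, so it drops out of any further bracket. Moving a homogeneous $w\in V$ through $uv$, we obtain the second triple bracket:
\begin{equation}\label{tripleV}
\br{\br uv}w=2\big(uvw-\varepsilon(u,w)\varepsilon(v,w)\,wuv\big)=2B(v,w)\,u-2\varepsilon(v,w)B(u,w)\,v .
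\end{equation}
Each nonzero term on the right has degree $\deg u+\deg v+\deg w$. Hence $\br{\br VV}V\subset V$, with degrees adding correctly. The same holds for $U$ by (\ref{tripleU}), because the squares $(fR)^2$ span $\br UU$.

The Jacobi identities follow from associativity, and they imply that $\Sp$ and $\T$ are closed (Appendix {\bf A}). Equation (\ref{dec}) says that $\br UV=0$, so $\br\T\Sp=0$ by the Leibniz rule. This proves {\em i)}.

\medskip\noindent
{\em Symmetry.} Give $\Omega$ the degree $10$, so that $\br\Omega Z$ is the commutator or anticommutator required in {\em ii)}. By (\ref{omV}) we have $\br\Omega V=0$, and hence $\br\Omega\Sp=0$. For $\T$ the conditions are (\ref{omU}). The order is at most two, for $\Sp$ by construction and for $\T$ by (\ref{R}) and (\ref{prod}). This proves {\em ii)}.

\medskip\noindent
{\em Dimension.} The spaces $\T$ and $\Sp$ are spanned by the homogeneous operators
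\begin{gather}
R,\quad tR,\quad R^2,\quad \{R,tR\},\quad (tR)^2,\label{basisT}\\
P_A,\quad X_i,\quad \{P_A,P_B\}\ \ (A\leq B),\quad \{P_A,X_j\},\quad [X_i,X_j]\ \ (i<j).\label{basisS}
\end{gather}
There are $5+\frac12d(9d+7)$ of them, so {\em iii)} amounts to their linear independence. The coefficients of $\partial_t$ in (\ref{basisT}) are $\gamma_+$, $t\gamma_+$, $-\lambda$, $-2\lambda t$, $-\lambda t^2$, which are independent. The operators (\ref{basisS}) do not contain $\partial_t$, so a linear relation can involve only them.

In such a relation put $t=0$ and delete the terms containing $\gamma_+$. The deletion is legitimate because it is performed by the linear map $Z\mapsto Z-[N,Z]$, as $[N,\gamma_+]=\gamma_+$ and $[N,\gamma_i]=0$. The effect is to replace $P_{+i},P_{-i},X_i$ in (\ref{basisS}) by nonzero multiples of $\partial_i,x_i,\gamma_i$. The resulting operators are independent provided that the matrices $1$, $\gamma_i$, $\gamma_i\gamma_j$ $(i<j)$ are.

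These matrices square to $\pm1$ and are mutually orthogonal for the trace form. Indeed, a nonempty product of distinct $\gamma_i$ is traceless, since it anticommutes with an invertible matrix: one of its factors if its length is even, and $\gamma_++\gamma_-$ if it is odd. This proves {\em iii)}.

\medskip\noindent
{\em Identification with $\G$.} Inserting (\ref{om}) in (\ref{R}) gives $R=Q_++\frac2\lambda X_iP_{+i}$. Moreover
\[
X_i(P_{-i}-tP_{+i})=-\tfrac\lambda2\gamma_+(x_i\partial_i+d)+\tfrac{\lambda^2}4\gamma_ix_i+\tfrac{\lambda d}4\gamma_+=-\tfrac\lambda2Y .
\]
Therefore
\begin{equation}\label{Q}
Q_+=R-\tfrac1\lambda\{P_{+i},X_i\},\qquad\quad Q_-=tR-\tfrac1\lambda\{P_{-i},X_i\}.
\end{equation}
Directly from (\ref{gam}) we have
\[
[Q_+,t]=\gamma_+,\quad\ \gamma_+Q_+=-\lambda N,\quad\ \{Q_+,Y\}=-\lambda E,\quad\ Y^2=\tfrac{\lambda^2}4x_ix_i-\tfrac\lambda2\gamma_+\gamma_ix_i ,
\]
so that
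\begin{equation}\label{HDK}
\begin{aligned}
Q_+^2&=-\lambda H,\\
\{Q_+,Q_-\}&=2tQ_+^2+\gamma_+Q_++\{Q_+,Y\}=2\lambda D,\\
Q_-^2&=t^2Q_+^2+t\big(\gamma_+Q_++\{Q_+,Y\}\big)+Y^2=\lambda K .
\end{aligned}
\end{equation}
Since $\Sp$ is closed and $\br\T\Sp=0$, it follows from (\ref{Q}) and (\ref{HDK}) that $Q_+$, $Q_-$, $-\lambda H$, $2\lambda D$, $\lambda K$ differ from the five operators (\ref{basisT}) by elements of $\Sp$ of the same degree. Lastly, for $i\neq j$,
\begin{equation}\label{J}
\begin{aligned}
\{P_{+i},P_{-j}\}-\{P_{+j},P_{-i}\}&=\lambda(x_i\partial_j-x_j\partial_i)-\gamma_+(\gamma_i\partial_j-\gamma_j\partial_i),\\
\tfrac1\lambda[X_i,X_j]&=\tfrac\lambda2\gamma_i\gamma_j+\gamma_+(\gamma_i\partial_j-\gamma_j\partial_i).
\end{aligned}
\end{equation}
The sum of the two lines is $\lambda J_{ij}$, so $J_{ij}\in\Sp_{00}$. Thus $\G_\alpha=\T_\alpha+\Sp_\alpha$ for every degree $\alpha$, and the theorem is proved. \hfill$\square$

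\section{Conclusions}

We proved the $\ZZ$-graded symmetry of the free heat and Schr\"odinger L\'evy-Leblond equations for all $d$, with the operators and the notion of symmetry used in \cite{aktt}. The tables of brackets are replaced by the decoupling (\ref{dec}) and the two identities (\ref{tripleU}) and (\ref{tripleV}), which determine all structure constants.

The proof also shows that $\G=\T\oplus\Sp$ is a direct sum of ideals. For $d=1$ the $13$ generators split as $5+8$. The ideal $\T$ is $osp(1|2)$, presented by the para-Bose relation (\ref{tripleU}). Its elements are left multiples of $\Omega$, so they annihilate every solution, and $\G$ acts on solutions through $\Sp$ alone. By (\ref{J}) the rotations are combinations of the other generators and can be omitted from (\ref{sectors}).

The paper \cite{aktt} also contains exhaustive lists of first-order symmetries, the maximality of ${\cal N}=1$ supersymmetry and an analysis of the quadratic potential. These are separate results, which we neither use nor reprove.

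\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}
\section*{Appendix A: On color brackets of operators}

Here a degree is a label attached to an operator, and a product carries the sum of the labels of its factors. No grading of the algebra of all differential operators is assumed. The bracket (\ref{bracket}) satisfies $\br ab=-\varepsilon(a,b)\br ba$, and expanding both sides gives the Leibniz rule
\begin{equation}\label{leib}
\br a{bc}=\br ab\,c+\varepsilon(a,b)\,b\,\br ac .
\end{equation}
Subtracting $\varepsilon(b,c)$ times the same identity with $b$ and $c$ exchanged, we get
\begin{equation}\label{jacobi}
\br a{\br bc}=\br{\br ab}c+\varepsilon(a,b)\br b{\br ac}.
\end{equation}
This is the graded Jacobi identity; graded antisymmetry converts it into the cyclic form.

Suppose that $W$ is spanned by labeled operators and that $\br{\br WW}W\subset W$, with degrees adding correctly. Then $W+\br WW$ is closed under brackets. The only case to check is $\br a{\br bc}$ with $a\in\br WW$ and $b,c\in W$. There $\br ab$ and $\br ac$ lie in $W$, so the right side of (\ref{jacobi}) lies in $\br WW$ and has the correct degree.

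\renewcommand{\theequation}{B.\arabic{equation}}
\setcounter{equation}{0}
\section*{Appendix B: On the super Schr\"odinger symmetry}

For $f=a+bt$ put $P_i(f)=aP_{+i}+bP_{-i}$ and $Q(f)=aQ_++bQ_-$. With $\omega=fg'-f'g$ as before, (\ref{Q}) and (\ref{hc}) become
\[
Q(f)=fR-\tfrac2\lambda X_iP_i(f),\qquad\quad [P_i(f),P_j(g)]=-\tfrac\lambda2\omega\,\delta_{ij}.
\]
By (\ref{hc}) and (\ref{dec}) we have $Q(f)^2=(fR)^2+P_i(f)P_i(f)$. Using also (\ref{tripleU}), we find
\begin{equation}
[Q(f),P_i(g)]=\omega X_i,\qquad \{Q(f),X_i\}=-\lambda P_i(f),\qquad [Q(f)^2,Q(g)]=-\lambda\omega\,Q(f).
\end{equation}
Now use the ordinary ${\mathbb Z}_2$-grading, with $Q_\pm,X_i$ odd and $P_A$ even. The last relation and (\ref{HDK}) show that $Q_\pm,H,D,K$ span $osp(1|2)$. The first two show that it acts on the Heisenberg superalgebra $\langle P_A,X_i,1\rangle$. The $J_{ij}$ span $so(d)$, rotate $x_i,\partial_i,\gamma_i$ as vectors and commute with $t,\partial_t,\gamma_\pm$. They therefore rotate $P_{\pm i},X_i$ and commute with $Q_\pm$. Hence the operators (\ref{ops}) and the identity span the ${\cal N}=1$ super Schr\"odinger algebra in every dimension $d$.

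\end{document}
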